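# Exact miscibility thresholds of a quasi-one-dimensional dipolar Bose mixture with tilted dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of two dipolar condensates in a tube, for arbitrary masses, magnetic moments and tilt angle. Beyond the magic angle, the uniform mixture becomes unstable through a spin roton. We prove that this instability is the exact ground-state boundary, against modulations of every shape and amplitude, when a cubic moment of the soft mode vanishes or is small. Such a range of compositions exists whenever a roton threshold does. The same holds at every composition when the roton wavelength is short. In both cases the transition is continuous. At long wavelength, any fixed nonzero cubic moment leads to a first-order transition before the roton softens. We apply the results to the $^{168}$Er–$^{164}$Dy mixture.

## 1. Introduction

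In a tight waveguide, the orientation of the dipoles controls both the strength and the sign of their interaction [1]. In a mixture such as Er–Dy [2], it also controls whether the two species mix. Hocine and Benarous [3] derived the quasi-1D inter-species potential for tilted dipoles. Solving the coupled Gross–Pitaevskii equations for a few atom numbers, they reported a passage from demixed to mixed profiles as the tilt grows. Related numerical studies are [4–6].

Dipolar mixtures can also demix at a finite wavelength, through a spin roton [7], and form supersolids of alternating domains [8–10]. The work closest to ours is that of Kirkby, Bland, Ferlaino and Bisset [9]. They obtained the quasi-1D roton threshold from Bogoliubov theory and compared it with three-dimensional numerics, at equal masses and densities. They found a continuous transition throughout, and left open whether it becomes first order under other conditions.

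Bogoliubov theory tests only infinitesimal modulations. A state of finite amplitude may have lower energy before the roton softens, as happens for one species in a tube [11] and for planar mixtures [12]. For one species with a general interaction, Lewin and Nam [13] proved that a ground-state threshold exists, but noted that linear stability need not imply global stability. To our knowledge, the ground-state threshold of an asymmetric dipolar mixture with a roton has not been determined exactly.

We determine it here for the model of [3] in an infinite tube. No symmetry between the species is assumed and no ansatz is made for the axial profiles. We also prove that the transition can be first order.

Two classical tools are used. One is the lowest Padé bound for Stieltjes functions [14]; this class of kernels also underlies the work of Giuliani, Lebowitz and Lieb on stripes [15]. The other is calibration, the completion of squares up to a total derivative [16], recently applied to lamellae in [17]. The new ingredient is a pair of calibrations that remain sharp at the roton threshold.

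Section 2 defines the model. Section 3 states and proves the results and treats Er–Dy. Section 4 concludes, and the Appendix constructs the two calibrations.

## 2. The model

Species $i=1,2$ has mass $m_i$, moment $\mu_i$ and a frozen Gaussian transverse profile of width $l_i$. All dipoles make the angle $\alpha\in[0,\pi/2]$ with the axis. On a ring of length $L$, with $n=(|\psi_1|^2,|\psi_2|^2)$, the energy is

$$E=\int\Big[\sum_i\frac{\hbar^2}{2m_i}|\psi_i'|^2+\frac12\,n\cdot U(-i\partial_x)\,n\Big]dx .$$

We may take $\psi_i\ge0$. Put $c=(3\cos^2\alpha-1)/2$, which vanishes at the magic angle $\alpha^*$. Let $q$ be the transverse momentum. The azimuthal average of the three-dimensional dipolar kernel is $\frac13\mu_0\mu_i\mu_j\,c\,[2-3q^2/(q^2+k^2)]$. Hence

$$U(k)=g+c\,[2D(0)-3D(k)],\qquad D(k)=\int\frac{d^2q}{(2\pi)^2}\,\frac{q^2\,w(q)w(q)^T}{q^2+k^2},\tag{2.1}$$

where

$$g_{ij}=\frac{2\hbar^2a_{ij}(m_i^{-1}+m_j^{-1})}{l_i^2+l_j^2},\qquad w_i(q)=\sqrt{\mu_0/3}\;\mu_i\,e^{-q^2l_i^2/4}.$$

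This is the inter-species potential of [3] at equal tilts, written in Fourier space and applied to all three pairs.

At every tilt, $U(k)\ge g-D(0)$ as matrices. We assume throughout that the mixture does not collapse:

$$u\cdot[g-D(0)]\,u>0\quad\text{for all }u\ne0\text{ with }u_1,u_2\ge0.\tag{2.2}$$

For $\alpha>\alpha^*$ we write $U=G+W$, with

$$G=g-2|c|D(0),\qquad W(k)=\int\frac{ww^T}{q^2+k^2}\,d\nu,\qquad d\nu=3|c|\,q^2\frac{d^2q}{(2\pi)^2}.\tag{2.3}$$

Fix mean densities $\bar n_i>0$. Let $\delta n=n-\bar n$, and let $\Delta E$ be the energy measured from the uniform state.

- The mixture is **miscible** if $\Delta E\ge0$ for every $L$ and every profile with these means.
- It is **stable** if $H(k)=k^2Z+U(k)\ge0$ for all $k$, where $Z=\mathrm{diag}(\hbar^2/4m_i\bar n_i)$. This is the Bogoliubov criterion.

Miscibility implies stability. The following facts are elementary; (ii) is the usual long-wavelength criterion.

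**Proposition.**

(i) The miscible tilts form a closed interval, possibly empty. Miscibility persists when either density is lowered.

(ii) For $\alpha\le\alpha^*$, the mixture is miscible if and only if $\det U(0)\ge0$.

(iii) For $\alpha>\alpha^*$, it is miscible if $\det G\ge0$, and not miscible if $\det U(0)<0$.

*Proof.* The energy is affine in $c$. At fixed $\delta n$, the kinetic density $\hbar^2\delta n_i'^2/8m_i(\bar n_i+\delta n_i)$ decreases with $\bar n_i$. This gives (i). For $c\ge0$ we have $U(k)\ge U(0)$, and for $c<0$ we have $U(k)\ge G$. Finally, $\det U(0)<0$ makes long waves unstable. ∎

The difficult case is therefore $\alpha>\alpha^*$ with $\det U(0)>0>\det G$, where the answer depends on the densities.

Call a stable state with $\alpha>\alpha^*$ **marginal** if $H(k_0)e=0$ for some $k_0>0$ and some real $e\neq0$. Then $e\cdot Ge<0$, so (2.2) allows us to take $e_1>0>e_2$. We shall see that $k_0$ and the direction of $e$ are unique. Normalize $e$ and define

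$$r_i=\frac{|e_i|}{\bar n_i},\quad r_1+r_2=1,\qquad \theta_i=\frac{Z_{ii}e_i^2}{e\cdot Ze},\qquad \kappa=\theta_1r_1-\theta_2r_2=\theta_1-r_2 .$$

We call $\kappa$ the *skewness* of the soft mode.

The function $e\cdot H(k)e$ has a minimum at $k_0$, so its derivative vanishes there. This says that

$$\langle h\rangle=\frac1{e\cdot Ze}\int h(q)\,\frac{(w\cdot e)^2}{(q^2+k_0^2)^2}\,d\nu$$

is an average: $\langle1\rangle=1$. We set

$$p=\frac{\langle q^2\rangle}{k_0^2}>0,\qquad \tau=\Big\langle\frac{k_0^2}{q^2+4k_0^2}\Big\rangle .$$

Profiles will be written as $\delta n=(e_1A,\,e_2B)$.

## 3. Analytical results

**Theorem.** Assume (2.2).

(a) A marginal state is miscible if $\kappa=0$, that is, if

$$\frac{\bar n_1}{\bar n_2}=\Big(\frac{m_2}{m_1}\Big)^{1/2}\Big|\frac{e_1}{e_2}\Big|^{3/2}.\tag{3.1}$$

(b) Let $\alpha>\alpha^*$ and $\det U(0)>0>\det G$. Each ratio $\bar n_1/\bar n_2$ carries exactly one marginal state, and at least one of these satisfies (3.1). All marginal states close enough to it in densities, tilt and couplings are miscible.

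(c) Fix the masses, moments, widths and couplings, and a compact range of ratios $\bar n_1/\bar n_2$ in $(0,\infty)$. There is $k_*$ such that every marginal state with $k_0\ge k_*$ is miscible, whatever its skewness and tilt.

(d) A marginal state with $\kappa^2\ge4\tau$ is not miscible. Moreover $\tau=O(1/|\ln k_0l_1|)$ as $k_0\to0$, provided $|\mu_1e_1+\mu_2e_2|/|e|$ stays away from zero.

For the miscible states in (b) and (c) there is $C_0>0$, independent of $L$, such that

$$\Delta E\ge C_0\int j(A^2+B^2)\,dx,\qquad j(z)=\frac{z^2}{1+z}.\tag{3.2}$$

**Consequences.** In cases (a)–(c) the roton threshold is the exact phase boundary. Lowering either density keeps the mixture miscible, by the Proposition, and raising either makes $e\cdot H(k_0)e$ negative. Likewise, if the marginal tilt is an endpoint of the stable interval of tilts, it is also an endpoint of the miscible interval.

The bound (3.2) makes the transition continuous. A change $\epsilon$ of the tilt changes $U(k)$ by $O(\epsilon)$, uniformly in $k$. A ground state then satisfies $C_0\int j(A^2+B^2)\le C|\epsilon|\int(A^2+B^2)$. Since $j$ is convex, Jensen's inequality shows that the mean of $A^2+B^2$ is $O(\epsilon)$, uniformly in $L$.

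In case (d), a profile with $\Delta E<0$ still has $\Delta E<0$ at slightly lower densities, where $H(k)$ is strictly positive. The uniform state is then metastable, and the transition is first order.

### A lower bound for the energy

Choose units of length and energy with $k_0=1$ and $e\cdot Ze=1$. Put

$$X=\sqrt{1+r_1A},\quad Y=\sqrt{1-r_2B},\quad y=\theta_1A+\theta_2B,\quad\sigma=A-B .$$

Here $X$ and $Y$ are the wave functions divided by $\sqrt{\bar n_i}$, and

$$2\Delta E=\int(\mathcal K+\delta n\cdot U\delta n),\qquad \mathcal K=\frac{4\theta_1}{r_1^2}X'^2+\frac{4\theta_2}{r_2^2}Y'^2 .$$

The relations $H(1)e=0$ and $\langle1\rangle=1$ give

$$e\cdot W(1)e=1+p,\qquad e\cdot Ge=-(2+p),\qquad M:=e\cdot W(1)\,\delta n=-e\cdot G\,\delta n-y .$$

Define

$$\Phi(t)=\delta n\cdot G\,\delta n-2t\,(e\cdot G\,\delta n+y)-p\,t^2 .$$

With $\xi=\delta n-te$, this equals $\xi\cdot G\xi+2t(t-y)$. We need two expansions of it.

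First, put $\gamma_i=G_{ii}e_i^2>0$. Then $2G_{12}|e_1e_2|=\gamma_1+\gamma_2+2+p$. With $x_1=A-t$ and $x_2=t-B$,

$$\Phi=(\gamma_1x_1+\gamma_2x_2)(x_1+x_2)+p\,x_1x_2+2\big[t(\theta_2A+\theta_1B)-AB\big].\tag{3.3}$$

Second, $\xi=\sigma b+\chi e$, where $b=(\theta_2e_1,-\theta_1e_2)$ and $\chi=y-t$. So

$$\Phi=\Gamma\sigma^2+2\Gamma'\sigma\chi-p\chi^2-2y\chi,\qquad\Gamma=b\cdot Gb,\quad\Gamma'=b\cdot Ge.\tag{3.4}$$

The entries of $b$ are positive, so $\Gamma>0$ by (2.2).

**Lemma 1.** For each profile there is a periodic $v\in H^1$ such that, for every real $t\in L^2$,

$$2\Delta E\ge J[t]:=\int\big[\mathcal K+v^2-2tv'+\Phi(t)\big]dx .$$

*Proof.* For $u\in\mathbb C^2$ and $z\in\mathbb C$, completing a square gives

$$\frac{|w\cdot u|^2}{q^2+k^2}\ge2\,\mathrm{Re}\,\frac{\bar z\,(w\cdot e)(w\cdot u)}{q^2+1}-\frac{(q^2+k^2)(w\cdot e)^2|z|^2}{(q^2+1)^2}.$$

Integrating against $d\nu$,

$$\bar u\cdot W(k)u\ge2\,\mathrm{Re}\,\big[\bar z\;e\cdot W(1)u\big]-(p+k^2)|z|^2.\tag{3.5}$$

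Let $\phi$ be the periodic solution of $p\phi-\phi''=M$, and put $v=-\phi'$. Apply (3.5) to the Fourier coefficients of $\delta n$ and $\phi$:

$$\int\delta n\cdot W\delta n\ge\int(2M\phi-p\phi^2-\phi'^2)=\int(p\phi^2+v^2).$$

Finally, $p\phi^2\ge2tp\phi-pt^2=2t(M-v')-pt^2$. ∎

Optimizing $z$ in (3.5) for a real vector $u=(e_1A,e_2B)$, and using $\Phi(y)=\Gamma\sigma^2$, also gives

$$u\cdot H(k)u\ge(\Gamma+k^2\theta_1\theta_2)\,\sigma^2+\frac{[M-(p+k^2)y]^2}{p+k^2}.$$

For $u\neq0$, the right side vanishes only if $u\parallel e$ and $k^2=1$. The soft mode is therefore unique. Since $k_0^2\,e\cdot Ze\le-e\cdot Ge$ bounds $k_0$, compactness shows that $(k_0,e)$ depends continuously on the marginal state.

It remains to choose $t$. The next two lemmas are proved in the Appendix.

**Lemma 2.** Let $\kappa=0$. There is a function $T(X,Y)$ on $X,Y\ge0$ such that:

1. $(dT/dx)^2\le\mathcal K$ along every profile;
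2. $T$ lies between $A$ and $B$;
3. $T\,(\theta_2A+\theta_1B)\ge AB$.

**Lemma 3.** Let $(\theta_1,r_1)$ range over a compact subset of $(0,1)^2$, and let $0\le Q\le Q_0$. There are $\eta,K_0,C_1>0$ with the following property. If $Q\kappa^2\le\eta$, then for every profile and every periodic $v\in H^1$ there is $t$ such that, with $\chi=y-t$,

$$\int\big[\mathcal K+v^2-2tv'+K_0\sigma^2-Q\chi^2-2y\chi\big]\ge C_1\int j(A^2+B^2).$$

### Proof of the Theorem

*Part (a).* Take $t=T(X,Y)$. Integration by parts and property 1 give

$$\int(\mathcal K+v^2-2tv')\ge\int(t'+v)^2\ge0.$$

By property 2, $x_1$ and $x_2$ have the same sign, and their sum is $\sigma$. Then (3.3) and property 3 yield

$$J[t]\ge\gamma\int\sigma^2\ge0,\qquad\gamma=\min(\gamma_1,\gamma_2).\tag{3.6}$$

*Part (b).* At a fixed ratio write $Z=\hat Z/N$, with $N=\bar n_1+\bar n_2$. The marginal density is given by

$$\frac1N=\max_{k>0,\;u\neq0}\ \frac{-u\cdot U(k)u}{k^2\,u\cdot\hat Zu}.$$

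The maximum is positive because $U(k)\to G$ as $k\to\infty$. It is attained because $U(0)>0$ and $U$ is bounded. It depends continuously on the ratio.

The inequality $e\cdot Ge<0$ confines $|e_1/e_2|$ to a compact subset of $(0,\infty)$. Hence

$$\frac{\theta_1r_1}{\theta_2r_2}=\frac{m_2}{m_1}\Big|\frac{e_1}{e_2}\Big|^3\Big(\frac{\bar n_2}{\bar n_1}\Big)^2$$

passes continuously from $\infty$ to $0$ as the ratio increases. So $\kappa$ vanishes somewhere.

Near such a state, $\kappa$ is small and $(r_1,\gamma_1,\gamma_2,p)$ stays in a compact subset of $(0,1)\times(0,\infty)^3$. For $0<\delta\le\frac12$, split the weights as

$$\theta=(1-\delta)\theta^{(0)}+\delta\theta^{(1)},\qquad\theta^{(0)}=(r_2,r_1),\qquad\theta^{(1)}=\Big(r_2+\frac\kappa\delta,\;r_1-\frac\kappa\delta\Big).$$

The two parts have skewness $0$ and $\kappa/\delta$. Let $y_a,\Phi_a,J_a$, for $a=0,1$, be defined with $\theta^{(a)}$ in place of $\theta$, keeping $G,e,p,v$ fixed. The identities (3.3) and (3.4) still hold for them.

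The quantities $\mathcal K$ and $y$ are linear in $\theta$. For $t=(1-\delta)t_0+\delta t_1$, expansion therefore gives

$$J[t]=(1-\delta)J_0[t_0]+\delta J_1[t_1]+\delta(1-\delta)\int\big[p(t_0-t_1)^2+2(t_0-t_1)(y_0-y_1)\big].$$

The last integrand is at least $-(y_0-y_1)^2/p=-\kappa^2\sigma^2/(\delta^2p)$.

Choose $t_0$ as in part (a). By (3.4), $\Phi_1\ge-\Gamma_1'^2\sigma^2-(p+1)\chi^2-2y_1\chi$, with $\chi=y_1-t_1$. So choose $t_1$ from Lemma 3 with $Q=p+1$. Then

$$J[t]\ge\delta C_1\int j(A^2+B^2)+\Big[\frac\gamma2-\delta(K_0+\Gamma_1'^2)-\frac{\kappa^2}{\delta p}\Big]\int\sigma^2 .$$

The constants $K_0,\eta,C_1$ and a bound on $\Gamma_1'$ are uniform for $\theta^{(1)}$ in a fixed small neighborhood of $\theta^{(0)}$. First fix $\delta$ so that $\delta(K_0+\Gamma_1'^2)\le\gamma/4$. Then take $\kappa$ so small that $\theta^{(1)}$ lies in that neighborhood, $(p+1)\kappa^2\le\eta\delta^2$ and $\kappa^2\le\gamma\delta p/4$. The bracket is nonnegative, which proves (3.2).

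*Part (c).* We have $e\cdot[g-D(0)]e<0$, so $|e_1/e_2|$ is bounded above and below uniformly in the tilt. Thus $(\theta_1,r_1)$ stays in a compact subset of $(0,1)^2$.

In physical units, $\|W(k_0)\|\le C/k_0^2$ and $b\cdot Gb\ge|e|^2/C$. Also $b\cdot Ze=0$, so in reduced units $\Gamma'=-b\cdot W(1)e$. Using the Cauchy–Schwarz inequality for $W$, we obtain bounds in terms of ratios that do not depend on units:

$$\frac{\Gamma}{1+p}=\frac{b\cdot Gb}{e\cdot W(k_0)e}\ge\frac{k_0^2}C,\qquad \frac{\Gamma'^2}{\Gamma}\le(1+p)\,\frac{b\cdot W(k_0)b}{b\cdot Gb}\le\frac{C(1+p)}{k_0^2}.$$

For $k_0l_1\ge1$,

$$\langle q^2\rangle\le\frac{\int(w\cdot e)^2q^2\,d\nu}{\int(w\cdot e)^2(1+q^2l_1^2)^{-2}\,d\nu}\le C,$$

because the functions $w\cdot e$ lie in a fixed finite-dimensional space. Hence $p\le C/k_0^2$.

By (3.4), $\Phi\ge\frac12\Gamma\sigma^2-Q\chi^2-2y\chi$ with $Q=p+2\Gamma'^2/\Gamma$. As $k_0\to\infty$, we have $\Gamma\to\infty$ and $Q\to0$. Since $|\kappa|\le1$, Lemma 3 applies for large $k_0$ and gives (3.2).

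*Part (d).* Take $L=2\pi$ and $A=B=\epsilon\cos x+\epsilon^2h\cos2x$. Then

$$\mathcal K=A'^2\big[1-\kappa A+RA^2+O(A^3)\big],\qquad R=\theta_1r_1^2+\theta_2r_2^2<1 .$$

From (2.3), $e\cdot H(k)e=(k^2-1)^2\langle(q^2+k^2)^{-1}\rangle$, which equals $9\tau$ at $k=2$. Averaging over the ring,

$$\frac{2\Delta E}{L}=\epsilon^4\Big[\frac92\tau h^2-\frac34\kappa h+\frac R8\Big]+O(\epsilon^5).$$

At $h=\kappa/12\tau$ the bracket equals $R/8-\kappa^2/32\tau$. This is negative when $\kappa^2\ge4\tau$.

Finally, in physical units $\tau$ is a quotient of two integrals. Its numerator is at most

$$C|c||e|^2\int_0^\infty\frac{k_0^2q^3\,dq}{(q^2+k_0^2)^3}=\frac C4|c||e|^2 .$$

Its denominator $\int(w\cdot e)^2(q^2+k_0^2)^{-2}d\nu$ is at least $|c||e|^2|\ln k_0l_1|/C$ when $|w(0)\cdot e|/|e|$ is bounded below. ∎

### Dependence on the tilt

**High density.** Suppose that $g>0$, so that the mixture is miscible at the magic angle. Let $\lambda$ be the largest eigenvalue of $g^{-1}D(0)$. If $\lambda\le1$, the Proposition gives miscibility at every tilt and density.

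**Corollary.** Let $g>0$ and $\lambda>1$. At any fixed ratio $\bar n_1/\bar n_2$ and all sufficiently large $N$, the mixture is miscible exactly for $\alpha_-\le\alpha\le\alpha_R$, where $\alpha_R$ is the largest stable tilt. Moreover,

$$\cos^2\alpha_-=\frac{1+2/\lambda}{3},\qquad \alpha_R\to\alpha_\infty\ \ (N\to\infty),\qquad\cos^2\alpha_\infty=\frac{1-1/\lambda}{3}.$$

*Proof.* The angles $\alpha_-$ and $\alpha_\infty$ are where $U(0)$ and $G$ cease to be positive. The Proposition therefore gives the lower endpoint and $\alpha_R\ge\alpha_\infty$.

For $\alpha>\alpha_\infty$, we have $H(k)\to G$ along $k\propto N^{1/4}$. Such a tilt is unstable at large $N$, so $\alpha_R\to\alpha_\infty$.

The state at $\alpha_R$ is marginal, since $U(0)>0$. Its mode $e/|e|$ tends to a null vector $e_\infty$ of $G(\alpha_\infty)$, and $e\cdot W(k_0)e\le-e\cdot Ge=o(|e|^2)$. But $e_\infty\cdot D(0)e_\infty>0$, because $g>0$. This forces $k_0\to\infty$, and part (c) applies. ∎

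Thus a mixture with $g>0$ that demixes for head-to-tail dipoles demixes again at large tilt and high density.

**Low density.** For marginal states with $N\to0$ at fixed ratio, we have $k_0^2\le CN\to0$. Also $k_0^2\,e\cdot Ze\le e\cdot[W(0)-W(k_0)]e=o(|e|^2)$. Hence $e$ tends to a null vector of $U(0)$.

If $\mu_1e_1+\mu_2e_2\neq0$ for this vector, part (d) shows that the transition is eventually first order at every ratio except

$$\frac{\bar n_1}{\bar n_2}=\Big(\frac{m_2}{m_1}\Big)^{1/2}\Big(\frac{U_{22}(0)}{U_{11}(0)}\Big)^{3/4}.\tag{3.7}$$

This is the limit of (3.1). The restriction on the composition in (a) and (b) therefore cannot be removed.

### The Er–Dy mixture

As in [3], take $a_{11}=a_{22}=200a_0$, dipolar lengths $66a_0$ and $131a_0$, and equal transverse frequencies. We neglect a mass factor $2\sqrt{m_1m_2}/(m_1+m_2)\approx0.9999$. Then, up to a common factor, $g_{ij}=a_{ij}/a_0$ and $D(0)=dd^T$ with $d=(\sqrt{66},\sqrt{131})$.

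- **$a_{12}=140a_0$**, the value used in [3]. Here $\lambda\approx0.66$, so the bulk mixture is miscible at every tilt and density. The inter-species dipolar length quoted in [3] is $25a_0$, which does make $\det U(0)$ negative at $\alpha=0$. The definition given there, however, yields about $94a_0$.
- **$a_{12}=195a_0$.** Here $\lambda\approx1.59$, so $\alpha_-\approx30^\circ$ and $\alpha_\infty\approx69^\circ$.
- **$a_{12}=201a_0$.** Now $\det U(0)<0$ below about $63^\circ$, and the mixture is demixed there. Above this angle, part (b) applies at every tilt. The low-density ratio (3.7) is about $1.03$, so the exact continuous transition occurs near equal populations.

## 4. Concluding remarks

We have located the miscibility transition of an asymmetric quasi-1D dipolar mixture exactly, in two regimes: on an open range of compositions at every tilt that has a roton threshold, and at all compositions for short roton wavelengths. There the transition is continuous and coincides with roton softening. At low density it is generically first order away from the ratio (3.7). Within the quasi-1D model, this answers the question left open in [9].

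The results concern mean-field theory with frozen transverse profiles and no axial trap. Parts (a), (b) and (d) apply at the low densities where that reduction is best justified. Part (c) is exact for the model, but at high density a real gas also changes its transverse shape.

We have not computed $k_*$ or the width of the range in (b). The position of the first-order line and the periodicity of the modulated ground states also remain open.

## Appendix

### A. Proof of Lemma 2

Since $\kappa=0$, we have $(\theta_1,\theta_2)=(r_2,r_1)$. Hence $y=r_2A+r_1B$ and $\theta_2A+\theta_1B=X^2-Y^2$.

For $-1/r_1\le\beta\le1/r_2$, put $X_\beta=\sqrt{1+r_1\beta}$, $Y_\beta=\sqrt{1-r_2\beta}$ and

$$\ell_\beta=\beta+\frac{2r_2}{r_1}X_\beta(X-X_\beta)-\frac{2r_1}{r_2}Y_\beta(Y-Y_\beta).$$

Define

$$T_+=\min_{\beta\ge0}\ell_\beta,\qquad T_-=\max_{\beta\le0}\ell_\beta,\qquad T=\max\{T_+,\min(0,T_-)\}.$$

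Note that $T_+\le\ell_0\le T_-$. Thus $T$ is the median of $T_+$, $0$ and $T_-$, and it lies between $0$ and $\ell_0$. Exchanging the species sends $(A,B,T)$ to $(-B,-A,-T)$.

*Property 1.* We have $r_2X_\beta^2+r_1Y_\beta^2=1$. By Cauchy–Schwarz, each $\ell_\beta$ is 1-Lipschitz for the constant metric defined by $\mathcal K$. Maxima and minima preserve this property.

*An inequality for $\ell_\beta$.* Put

$$S_1=X+X_\beta,\quad S_2=Y+Y_\beta,\quad d_1=\frac{X-X_\beta}{r_1},\quad d_2=\frac{Y_\beta-Y}{r_2}.$$

Then $\sigma=S_1d_1-S_2d_2$ and $\ell_\beta=y-r_1r_2(d_1^2-d_2^2)$. Since $y(X^2-Y^2)-AB=r_1r_2\sigma^2$,

$$\ell_\beta\,(X^2-Y^2)-AB=r_1r_2\big[\sigma^2-(X^2-Y^2)(d_1^2-d_2^2)\big].$$

The affine function $\Lambda\mapsto\sigma^2-\Lambda(d_1^2-d_2^2)$ is nonnegative at $\Lambda=0$. At $\Lambda=S_1^2-S_2^2$ it equals $(S_2d_1-S_1d_2)^2\ge0$.

The difference $X_\beta-Y_\beta$ has the sign of $\beta$. So if $\beta(X-Y)\ge0$, the number $X^2-Y^2$ lies between these two values of $\Lambda$. Therefore

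$$\ell_\beta\,(X^2-Y^2)\ge AB\qquad\text{whenever }\beta(X-Y)\ge0.\tag{A.1}$$

*Property 3.* If $A,B>0$, then $X>Y$, and (A.1) gives $T_+\ge AB/(r_1A+r_2B)>0$. Thus $T=T_+$ and the property holds. The case $A,B<0$ is symmetric, and gives $T=T_-\le AB/(r_1A+r_2B)$.

If $AB\le0$, the inequality holds for the values $0$ and $\ell_0$, by (A.1). It then holds for $T$, which lies between them.

*Property 2.* By symmetry it suffices to show $T\le P:=\max(A,B)$.

- If $P<0$, then $T\le AB/(r_1A+r_2B)\le P$, because this quotient is a weighted harmonic mean of $A$ and $B$.
- If $0\le P\le1/r_2$, the function $\ell_P$ is nondecreasing in $A$ and in $B$, and equals $P$ at $A=B=P$. Hence $T_+\le P$.
- If $P>1/r_2$, then $P=A$. For $\beta=1/r_2$ we have $Y_\beta=0$, so $T_+\le\ell_\beta\le\beta+r_2(A-\beta)\le A$.

In the last two cases, $T\le\max(T_+,0)\le P$. ∎

### B. Proof of Lemma 3

All constants below are uniform over the stated parameter range. The constraints $A\ge-1/r_1$ and $B\le1/r_2$ give $|y|\le C+|\sigma|$. In particular, $y$ lies in a fixed bounded interval $I$ when $|\sigma|\le1$.

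Let $\varphi$ be a smooth cutoff, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For constants $\zeta,s,\epsilon>0$, to be chosen in that order, set

$$T=(y+\epsilon y^3-\zeta y\sigma)\,\varphi(\sigma),\qquad f=\frac{\tanh sv}{s},\qquad t=(1-s^2f^2)\,T+\frac\kappa2f^2 .$$

Since $df/dv=1-s^2f^2$, the quantity $tv'+f\,dT/dx$ is a total derivative. By Cauchy–Schwarz,

$$\Big(\frac{dT}{dx}\Big)^2\le\mathcal N\mathcal K,\qquad\mathcal N=\frac{1+r_1A}{\theta_1}(\partial_AT)^2+\frac{1-r_2B}{\theta_2}(\partial_BT)^2 .$$

Hence $\int(\mathcal K-2tv')=\int(\mathcal K+2f\,dT/dx)\ge-\int f^2\mathcal N$. It suffices to prove the pointwise bound

$$F:=v^2-f^2\mathcal N+K_0\sigma^2-Q\chi^2-2y\chi\ \ge\ C_1\,j(A^2+B^2).$$

*Step 1: $\sigma=0$ and $y\in I$.* Using $\partial_A=\theta_1\partial_y+\partial_\sigma$ and $\partial_B=\theta_2\partial_y-\partial_\sigma$, we find

$$\mathcal N=(1+3\epsilon y^2)^2(1+\kappa y)-2\zeta y^2(1+3\epsilon y^2)+\zeta^2y^2\Big[\frac{1+r_1y}{\theta_1}+\frac{1-r_2y}{\theta_2}\Big].$$

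Fix $\zeta$ so that $\zeta$ times the last bracket is at most $1$ on $I$. For $\epsilon\le1$ this gives $\mathcal N\le1+\kappa y-(\zeta-C\epsilon)y^2$. Moreover,

$$-\chi=-s^2f^2y+\epsilon(1-s^2f^2)y^3+\frac\kappa2f^2 .$$

Since $s^2f^2\le1$, we have $\chi^2\le3(s^2f^2y^2+\epsilon^2y^6+\kappa^2f^4/4)$. The series of $\operatorname{artanh}$ gives $v^2\ge f^2+\frac23s^2f^4$.

The cubic terms $\pm\kappa yf^2$ cancel in $F$, leaving

$$F\ge\big[\zeta-C\epsilon-(2+3Q_0)s^2\big]f^2y^2+(2\epsilon-C\epsilon^2)\,y^4+\Big[\frac23s^2-\frac34Q\kappa^2\Big]f^4 .$$

Choose $s$ by $(2+3Q_0)s^2=\zeta/2$, then $\epsilon$ small, and put $\eta=4s^2/9$. We obtain $F\ge\epsilon y^4+s^2f^4/3$.

*Step 2: $|\sigma|\le1$.* The variables $y,\sigma,f$ are bounded, and $\mathcal N$ differs from its value at $\sigma=0$ by $O(|\sigma|)$. Also $\chi=\chi|_{\sigma=0}+\zeta(1-s^2f^2)y\sigma$, with $\chi|_{\sigma=0}=O(y^2+f^2)$. Therefore

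$$F\ge\epsilon y^4+\frac{s^2}3f^4+(K_0-C)\sigma^2-C|\sigma|(y^2+f^2).$$

For large $K_0$ this is at least $\frac\epsilon2y^4+\sigma^2$, which dominates a multiple of $j(A^2+B^2)$.

*Step 3: $|\sigma|\ge1$.* Here $t$ and $f^2\mathcal N$ are bounded, and $|y|\le C|\sigma|$. So $F\ge(K_0-C)\sigma^2$, while $j(A^2+B^2)\le C\sigma^2$. Increasing $K_0$ if necessary completes the proof. ∎
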